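\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ach}{\mathfrak A}
\newcommand{\Bell}{\mathfrak B}
\newcommand{\Par}{\mathfrak P}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\dir}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dwc}{dwc}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Approximating Generalized-Reachability Stochastic Games\\
by Plain Value Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
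\maketitle

\begin{abstract}
In a generalized-reachability stochastic game, one player tries to reach each
of several targets with at least a prescribed probability, whatever the
opponent does. The main theorem of Ashok, Chatterjee, K\v{r}et\'insk\'y,
Weininger and Winkler (LICS 2020) says that an anytime algorithm can approximate
the Pareto frontier of every such game to any precision. We give a short,
self-contained proof. It shows that ordinary value iteration from below is
enough: once an iteration changes sufficiently little, a slightly enlarged copy
of the iterate is an upper bound. The proof also bounds the number of
iterations.
\end{abstract}

\section{Introduction}

\para{Generalized-reachability stochastic games} are turn-based stochastic
games (SG) between Maximizer and Minimizer with target sets $T_1,\dots,T_n$.
A vector $x$ is achievable if one strategy of Maximizer reaches every $T_i$ with
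probability at least $x_i$ against all strategies of Minimizer. The outer
boundary of the achievable set, its Pareto frontier, describes the possible
trade-offs between the targets.

\para{Upper bounds on the frontier} are the obstacle to approximating it.
Value iteration supplies lower bounds \cite{CFKSW}, but when started from above
it can get stuck, because the play may cycle forever. Ashok et al.\ \cite{ACKWW}
therefore correct the upper iteration after every step. They partition the
directions into regions, represent these by simplicial complexes, guess the
``simple end components'' of each region from the lower bound, and lower the
upper bound on them. Their convergence argument passes to a fixpoint of the
corrected iteration and analyses it through nested families of end components.

\para{Our contribution} is a simpler proof of their theorem:
\begin{quote}
\textbf{Theorem.} \emph{For every SG, stopping or not, and any number of
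targets, one can compute increasing inner and decreasing outer approximations of
the achievable sets, with error bounds that tend to zero uniformly over all
states and directions.}
\end{quote}
We use no iteration from above, no end components, no regions and no limit
fixpoint. They are replaced by one estimate (Lemma~\ref{lem:gap}), which bounds
the error of a lower bound by the change that the next iteration makes to it.
The estimate is explicit, so it also gives a rate of convergence, which
\cite{ACKWW} leave as future work. Besides elementary convexity and computation
with polytopes, the only result we import is the minimax theorem.

The proof builds on the following earlier ideas.
\begin{itemize}
\item The iteration on polytopes is that of Chen et al.\ \cite{CFKSW}.
\item We measure sets by weighted sums of the objectives, as is common for
Markov decision processes \cite{FKP}. At a state of Minimizer the weight vector
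splits, like a belief in a repeated game with incomplete information \cite{AM}.
\item In those games, splitting is ruled out by looking at an extreme point of
the set where two value functions differ most, see e.g.\ \cite{RS,SV}. We make
this device quantitative by adding a small quadratic term.
\item We examine the states with the largest error and bound their values by
the best exit, as in \cite{KKKW,ACKWW}. The version of this bound that we need
is proved here (Lemma~\ref{lem:exit}).
\end{itemize}

\para{Related work.}
For stopping games, the frontier is approximated in \cite{CFKSW}, and
achievability is decidable in dimension two \cite{BF}. For general games, later
work \cite{WW,GLM} refers to \cite{ACKWW}, and we know of no other proof.
Convergence of finite-horizon values in the related recursive games with
incomplete information on one side is due to Rosenberg and Vieille \cite{RV}.
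Stopping when two consecutive iterates are close is unsound if the threshold
ignores the model \cite{HM}. Our threshold is doubly exponentially small in the
number of states. Doubly exponential behaviour is also known for value iteration
in concurrent reachability games \cite{HIM}.

\para{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:example} explains
the idea on a small game. The algorithm is in Section~\ref{sec:algo}, its proof
in Section~\ref{sec:proof}, and closing comments are in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stochastic Games}

An SG has a finite set $S$ of states, each owned by Maximizer or by Minimizer.
In state $s$ the owner picks an action $a$ from a finite non-empty set $\Av(s)$,
and the play moves to $t$ with rational probability $\delta(s,a,t)$. If this
probability is positive, $t$ is a \emph{successor} of $(s,a)$. A \emph{strategy}
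maps each finite path $s_0a_0s_1\cdots s_m$ that ends in a state of its player
to a distribution on $\Av(s_m)$. Strategies $\sigma$ of Maximizer and $\tau$ of
Minimizer induce a probability measure $\Prob_s^{\sigma,\tau}$ on the infinite
paths from $s$.

\subsection{Generalized Reachability}

Let $T_1,\dots,T_n\subseteq S$, and let $\Diamond T_i$ be the event that $T_i$
is visited. The set of vectors \emph{achievable} from $s$ is
\[
\Ach(s)=\{x\in[0,1]^n \mid \exists\sigma\ \forall\tau\ \forall i:\
\Prob_s^{\sigma,\tau}(\Diamond T_i)\ge x_i\}.
\]
We assume that the targets are \emph{closed}: all successors of a state in $T_i$
lie in $T_i$. This loses no generality, by the standard unfolding that stores in
the state which targets have been visited so far (see e.g.\ \cite{WW}). Paths
from $s$ correspond bijectively to paths from $(s,\{i\mid s\in T_i\})$ in the
unfolding, with the same probabilities and the same visited targets, so the
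achievable sets agree.

From now on, $N$ is the number of states after this step, $\mu$ is the least
positive transition probability, and $\one(s)\in\{0,1\}^n$ is the indicator
vector of $\{i\mid s\in T_i\}$.

\subsection{Geometry and Pareto Frontiers}

For $x\in\R^n_{\ge0}$ let $\dwc(x)=\{y\mid 0\le y\le x\}$. A set is
\emph{downward closed} if it contains $\dwc(x)$ for each of its points $x$.
By a \emph{polytope} we mean a non-empty, downward closed convex polytope in
$\R^n_{\ge0}$ with rational vertices. Polytopes are effectively closed under
non-negative rational scaling, Minkowski sum, intersection and convex hull of
unions, and inclusion between them is decidable.

A \emph{direction} $\dir$ is a ray from the origin in $\R^n_{\ge0}$. We put
$X[\dir]=\sup\{\|x\|\mid x\in X\cap\dir\}$, where $\|\cdot\|$ is the Euclidean
norm. The \emph{Pareto frontier} $\Par(s)$ consists of the point at distance
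$\Ach(s)[\dir]$ on each ray $\dir$, so $\Par(s)[\dir]=\Ach(s)[\dir]$.

The \emph{support function} of a non-empty bounded set $X\subseteq\R^n_{\ge0}$
is $h(X,w)=\sup_{x\in X}w\cdot x$. It is convex and positively homogeneous in
$w$, and it is $\sqrt n$-Lipschitz in $w$ if $X\subseteq[0,1]^n$. It turns
non-negative Minkowski combinations of sets into the same combinations of
numbers. For a polytope $Y$,
\begin{equation}\label{eq:sep}
h(X,w)\le h(Y,w)\text{ for all }w\ge0
\quad\Longrightarrow\quad X\subseteq Y .
\end{equation}
Indeed, if $x\in X\setminus Y$, then $w\cdot x>h(Y,w)$ for some $w\in\R^n$. As
$Y$ is downward closed, this remains true when the negative entries of $w$ are
replaced by $0$. The elements of
$W=\{w\in\R^n_{\ge0}\mid\sum_iw_i=1\}$ are called \emph{weights}.

\subsection{Problem Formulation}\label{sec:problem}

We use the same error measure as \cite{ACKWW}.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{From an SG, its targets and a rational
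$\varepsilon>0$, compute polytopes $L(s)\subseteq\Ach(s)\subseteq U(s)$ such
that $U(s)[\dir]-L(s)[\dir]<\varepsilon$ for every state $s$ and every
direction $\dir$.}}

\medskip\noindent
The numbers $L(s)[\dir]$ and $U(s)[\dir]$ then enclose $\Par(s)[\dir]$, and they
are computed by intersecting a ray with a polytope.

\subsection{Multi-dimensional Value Iteration}

If $X$ assigns a polytope to each state, let
$X(s,a)=\sum_t\delta(s,a,t)X(t)$ and
\[
\Bell(X)(s)=
\begin{cases}
\conv\bigcup_{a\in\Av(s)}X(s,a)&\text{if Maximizer owns }s,\\[2pt]
\bigcap_{a\in\Av(s)}X(s,a)&\text{if Minimizer owns }s.
\end{cases}
\]
The \emph{iterates} are $L_0(s)=\dwc(\one(s))$ and $L_{k+1}=\Bell(L_k)$. They
are computable polytopes in $[0,1]^n$.

\section{Example}\label{sec:example}

We borrow the running example of \cite{ACKWW}, with one action omitted. In state
$\mathsf p$, Minimizer moves to $\mathsf q$ or to $\mathsf r$. In either of
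these, Maximizer can return to $\mathsf p$ or end the game with a lottery over
sinks. The lottery reaches the two targets with probabilities $(0.5,0.9)$ from
$\mathsf q$ and, symmetrically, $(0.9,0.5)$ from $\mathsf r$. Minimizer can hold
either coordinate to $0.5$, so $\Ach(\mathsf p)=[0,0.5]^2$.

For the weight $w=(\frac12,\frac12)$, both $\mathsf q$ and $\mathsf r$ are worth
$0.7$, yet $\mathsf p$ is worth only $0.5$. So fixing a weight does not give a
single-dimensional game. The value $0.5$ arises by \emph{splitting} $w$ as
$\frac12(1,0)+\frac12(0,1)$ and evaluating $\mathsf q$ at $(1,0)$ and
$\mathsf r$ at $(0,1)$.

Splitting raises the average of $\|w\|^2$, here from $\frac12$ to $1$. We will
therefore choose a state and a weight that maximize the error of the lower bound
plus a small multiple of $\|w\|^2$. Wherever the error is nearly maximal for
this weight, a wide split would lead to a still larger sum. Hence the split is
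narrow there, and we can argue almost as in dimension one.

\begin{remark}
In \cite[Section~5]{ACKWW} the guarantees of the theorem are asserted for one
particular procedure. We establish all of them for a different procedure. The
original one, as printed in the arXiv version, needs an amendment for ties. In
the game above, symmetry makes both actions at $\mathsf p$ optimal in the
diagonal direction at every iteration. In that direction the procedure thus
treats $\{\mathsf p,\mathsf q,\mathsf r\}$ as one component and cuts its upper
bounds only to the convex hull of the two lotteries. The unachievable point
$(0.7,0.7)$ is never removed.
\end{remark}

\section{Algorithm}\label{sec:algo}

\begin{definition}[Stable iterate]
For $\theta>0$, the iterate $L_k$ is \emph{$\theta$-stable} if
$L_{k+1}(s)\subseteq L_k(s)+[0,\theta]^n$ for all states $s$.
\end{definition}

Algorithm~\ref{alg} works in rounds, one for each relative error
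$\kappa=1,\frac12,\frac14,\dots$ It iterates until the lower bound is stable for
the threshold
\[
\theta(\kappa)=\left(\frac{\kappa\,\mu^{N+1}}{8n^2}\right)^{2^N},
\]
and then scales the lower bound by $1+\kappa$ to obtain an upper bound. Every
step is an exact operation on polytopes.

\begin{algorithm}[ht]
\caption{Value iteration with error bounds}\label{alg}
\begin{algorithmic}[1]
\Require SG with closed targets, precision $\varepsilon>0$
\State $k\gets N$, and $U(s)\gets[0,1]^n$ for all $s$
\For{$\kappa=1,\frac12,\frac14,\dots$}
  \While{$L_k$ is not $\theta(\kappa)$-stable}
    \State $k\gets k+1$
  \EndWhile
  \State $U(s)\gets U(s)\cap(1+\kappa)L_k(s)$ for all $s$
  \If{$n\kappa<\varepsilon$}
    \State \Return $(L_k,U)$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Correctness Proof}\label{sec:proof}

The theorem follows from three propositions.

\begin{proposition}[Soundness from below]\label{prop:below}
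$L_k(s)\subseteq L_{k+1}(s)\subseteq\Ach(s)$ for all $k$ and $s$.
\end{proposition}

\begin{proposition}[Stabilization]\label{prop:stable}
For every $\theta>0$, there are at most $N(1+1/\theta)^n$ indices $k$ for which
$L_k$ is not $\theta$-stable.
\end{proposition}

\begin{proposition}[Soundness from above]\label{prop:above}
Let $0<\kappa\le1$ and $k\ge N$. If $L_k$ is $\theta(\kappa)$-stable, then
$\Ach(s)\subseteq(1+\kappa)L_k(s)$ for all $s$.
\end{proposition}

\begin{theorem}\label{thm:main}
Throughout Algorithm~\ref{alg} we have $L_k(s)\subseteq\Ach(s)\subseteq U(s)$
for all $s$, the lower bounds increase, and the upper bounds decrease. The round
for $\kappa$ ends with $k\le N+N(1+1/\theta(\kappa))^n$, and from then on
\[
U(s)[\dir]-L_k(s)[\dir]\le\sqrt n\,\kappa
\qquad\text{for all states $s$ and directions $\dir$.}
\]
Hence it is an anytime algorithm, and it solves the problem of
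Section~\ref{sec:problem}.
\end{theorem}

\begin{proof}
The inclusions and monotonicity come from Propositions~\ref{prop:below}
and~\ref{prop:above}. The thresholds decrease from round to round, so up to the
end of the round for $\kappa$, each increment of $k$ is caused by an iterate
that is not $\theta(\kappa)$-stable. Proposition~\ref{prop:stable} bounds their
number. After this round, $U(s)\subseteq(1+\kappa)L_k(s)$ remains true, and
$L_k(s)[\dir]\le\sqrt n$.
\end{proof}

\begin{proof}[Proof of Propositions \ref{prop:below} and \ref{prop:stable}]
Since targets are closed, $L_0(s)\subseteq L_1(s)$. Since $\Bell$ is monotone,
the whole sequence increases.

Any strategy achieves the points of $L_0(s)$. Suppose that
$L_k(t)\subseteq\Ach(t)$ for all $t$, and let $x\in L_{k+1}(s)$. If Maximizer
owns $s$, then $x$ is a convex combination $\sum_a\lambda_ax_a$ with
$x_a\in L_k(s,a)$, and Maximizer plays $a$ with probability $\lambda_a$. If
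Minimizer owns $s$, put $x_a=x\in L_k(s,a)$ for all $a$. In both cases
$x_a=\sum_t\delta(s,a,t)x_{a,t}$ with $x_{a,t}\in L_k(t)$. After action $a$ has
led to $t$, Maximizer follows a strategy achieving $x_{a,t}$. This achieves $x$.

If $L_k$ is not $\theta$-stable, some $x\in L_{k+1}(s)$ lies outside
$L_k(s)+[0,\theta]^n$. Rounding its coordinates down to multiples of $\theta$
gives a grid point in $L_{k+1}(s)\setminus L_k(s)$. The cube $[0,1]^n$ has at
most $(1+1/\theta)^n$ grid points, and each is added at most once per state.
\end{proof}

For Proposition~\ref{prop:above} we work with the weighted values
$u(s,w)=h(\Ach(s),w)$. For any function $f$ of a state and a weight, we write
$f(s,a,w)=\sum_t\delta(s,a,t)f(t,w)$. The first ingredient is the classical
formula for the support function of an intersection.

\begin{lemma}[Splitting]\label{lem:split}
Let $(X_a)_a$ be a finite non-empty family of polytopes. Every $w\in W$ is a
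convex combination $\sum_a\lambda_aw_a$ of weights $w_a\in W$ such that
$h(\bigcap_aX_a,w)=\sum_a\lambda_a\,h(X_a,w_a)$.
\end{lemma}

\begin{proof}
By downward closure, $\bigcap_aX_a$ consists of the coordinatewise minima of the
tuples $(x_a)\in\prod_aX_a$. Let $V$ be the set of tuples $(v_a)$ of non-negative
vectors with sum $w$. Then $w\cdot\min_ax_a=\min_{V}\sum_av_a\cdot x_a$. The
minimax theorem says that $\max$ and $\min$ commute for a bilinear function on
two non-empty compact convex sets in Euclidean spaces \cite[\S37]{Roc}. So
\[
h\Big(\bigcap_aX_a,w\Big)
=\max_{(x_a)}\ \min_{V}\sum_av_a\cdot x_a
=\min_{V}\sum_ah(X_a,v_a).
\]
Take a minimizing tuple and write $v_a=\lambda_aw_a$ with $\lambda_a\ge0$ and
$w_a\in W$. Summing all coordinates gives $\sum_a\lambda_a=1$.
\end{proof}

The second ingredient says that, to collect more than a set of states offers,
Maximizer has to leave it.

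\begin{lemma}[Exits]\label{lem:exit}
Let $Z\subseteq S$, and fix an action $\tau(t)$ at each state $t\in Z$ of
Minimizer. Call a pair $(t,a)$ with $t\in Z$ an \emph{exit} if it has a
successor outside $Z$ and, in case Minimizer owns $t$, $a=\tau(t)$. Then for all
$s\in Z$ and $w\in W$,
\[
u(s,w)\le M:=\max\big(\{w\cdot\one(t)\mid t\in Z\}\cup
\{u(t,a,w)\mid (t,a)\text{ an exit}\}\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ achieve $x$ from $s$. For a finite path $\rho$ ending in $t$, let
$\sigma_\rho$ be the continuation of $\sigma$ after $\rho$, and put
$g(\rho)_i=\inf_{\tau'}\Prob_t^{\sigma_\rho,\tau'}(\Diamond T_i)$. The strategy
$\sigma_\rho$ achieves $g(\rho)$, so $w\cdot g(\rho)\le u(t,w)$.

Play $\sigma$ against $\tau$ until an exit is used, and define a random vector
$Y$ as follows. If the first exit $(t,a)$ is used after the path $\rho$, let
$Y=\sum_{t'}\delta(t,a,t')\,g(\rho\,a\,t')$. If no exit is ever used, let $Y$ be
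the indicator vector of the visited targets. In that case the play stays in $Z$,
and as targets are closed, $Y=\one(t)$ for some $t\in Z$. In both cases
$w\cdot Y\le M$.

Fix $i$ and $\xi>0$. Let Minimizer follow $\tau$ until the first exit has
produced a path $\rho\,a\,t'$, and then switch to a strategy within $\xi$ of the
infimum $g(\rho\,a\,t')_i$. As targets are closed, such a play visits $T_i$ if
and only if its part from $t'$ on does. So $T_i$ is reached with probability at
most $\mathbb E[Y_i]+\xi$. Since $i$ and $\xi$ were arbitrary,
$x\le\mathbb E[Y]$, and therefore $w\cdot x\le M$.
\end{proof}

Since targets are closed, $w\cdot\one(t)\le u(t,a,w)$ always holds. The case
$Z=\{t\}$, $\tau(t)=a$ of the lemma thus gives
\begin{equation}\label{eq:min}
u(t,w)\le u(t,a,w)\qquad
\text{for all states $t$ of Minimizer, $a\in\Av(t)$ and $w\in W$.}
\end{equation}
We can now prove the central estimate.

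\begin{lemma}[Stable iterates are accurate]\label{lem:gap}
Let $0<\eta\le1$ and $\theta=(\eta\mu/(4n))^{2^N}$. Suppose that $L_k$ is
$\theta$-stable, and put $\ell(s,w)=h(L_k(s),w)$. Then $u\le\ell+2\eta$ on
$S\times W$.
\end{lemma}

\begin{proof}
The error $\Delta=u-\ell$ is continuous and takes values in $[0,1]$. Choose
$(s,w)\in S\times W$ maximizing $\Delta(s,w)+\eta\|w\|^2$, and let
$c=\Delta(s,w)$. Then
\begin{equation}\label{eq:max}
\Delta(t,v)\le c+\eta\big(\|w\|^2-\|v\|^2\big)
\qquad\text{for all }t\in S,\ v\in W.
\end{equation}
As $\|w\|\le1$, it suffices to show $c\le\eta$. Call $z(t)=c-\Delta(t,w)$ the
\emph{slack} of $t$. Slacks are non-negative, and $z(s)=0$.

In Steps 1 and 2, $\gamma$ is any number with $\theta\le\gamma<c$, and
\[
Z=\{t\mid z(t)\le\gamma\},\qquad
\beta=\gamma+\sqrt{2n\gamma/\eta},\qquad
K=\frac{4n}{\mu\sqrt\eta}.
\]

\begin{enumerate}
\item Let $t\in Z$. The inequality $\ell(t,a,w)\le\ell(t,w)+\beta$ holds for
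every action $a$ if Maximizer owns $t$, and for some action $a=\tau(t)$ if
Minimizer owns $t$.

\textbf{\emph{Reason:}}
Stability gives $h(L_{k+1}(t),w)\le\ell(t,w)+\gamma$. For Maximizer this is
enough, since $L_k(t,a)\subseteq L_{k+1}(t)$. For Minimizer,
Lemma~\ref{lem:split} gives a splitting $w=\sum_a\lambda_aw_a$ with
\begin{equation}\label{eq:split}
\sum_a\lambda_a\,\ell(t,a,w_a)\le\ell(t,w)+\gamma .
\end{equation}
By convexity and \eqref{eq:min}, $\sum_a\lambda_a\,u(t,a,w_a)\ge u(t,w)$.
Subtract \eqref{eq:split} from this, and then apply \eqref{eq:max} to the
successors:
\[
c-2\gamma\ \le\ \Delta(t,w)-\gamma\ \le\ \sum_a\lambda_a\,\Delta(t,a,w_a)
\ \le\ c-\eta\sum_a\lambda_a\big(\|w_a\|^2-\|w\|^2\big).
\]
The last sum is the variance $\sum_a\lambda_a\|w_a-w\|^2$. By Cauchy--Schwarz,
$\sum_a\lambda_a\|w_a-w\|\le\sqrt{2\gamma/\eta}$. Since $\ell(t,a,\cdot)$ is
$\sqrt n$-Lipschitz, \eqref{eq:split} yields
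$\sum_a\lambda_a\,\ell(t,a,w)\le\ell(t,w)+\beta$. Some action therefore
satisfies the inequality.

\item Some state has its slack in the interval $(\gamma,K\sqrt\gamma\,]$.

\textbf{\emph{Reason:}}
Every $t\in Z$ has $\Delta(t,w)\ge c-\gamma>0$, so
$w\cdot\one(t)\le\ell(t,w)<u(t,w)$. Apply Lemma~\ref{lem:exit} to $Z$ and
$\tau$, at a state of $Z$ where $u(\cdot,w)$ is largest. The maximum $M$ must
then come from an exit $(t,a)$, and this exit satisfies $u(t,a,w)\ge u(t,w)$. By
Step~1, $\Delta(t,a,w)\ge\Delta(t,w)-\beta\ge c-\gamma-\beta$. Since
$\gamma,\eta\le1$, this gives
\[
\sum_{t'}\delta(t,a,t')\,z(t')\le\gamma+\beta\le4n\sqrt{\gamma/\eta}
=\mu K\sqrt\gamma .
\]
The exit has a successor $t'\notin Z$, whose probability is at least $\mu$.
Thus $\gamma<z(t')\le K\sqrt\gamma$.

\item We have $c\le\eta$.

\textbf{\emph{Reason:}}
Let $\gamma_0=\theta$ and $\gamma_{j+1}=K\sqrt{\gamma_j}$, that is,
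$\gamma_j=K^2(\theta/K^2)^{2^{-j}}$. As $\theta<1<K$, this sequence increases,
and
\[
\gamma_{N-1}\le K^2\,\theta^{2^{1-N}}=K^2\Big(\frac{\eta\mu}{4n}\Big)^2=\eta .
\]
If $c>\eta$, Step~2 applies to $\gamma_0,\dots,\gamma_{N-1}$. Each of the $N$
disjoint intervals $(\gamma_j,\gamma_{j+1}]$ then contains the slack of a state.
Together with $s$, whose slack is $0$, this makes $N+1$ states, a
contradiction.\qedhere
\end{enumerate}
\end{proof}

It remains to turn the additive error into a relative one. This is what makes
the bound uniform over directions, also when $\Ach(s)$ is not full-dimensional.

\begin{proof}[Proof of Proposition \ref{prop:above}]
Fix $i$, and let $e_i$ be the $i$-th unit vector. Put $A_0=T_i$. Obtain
$A_{j+1}$ from $A_j$ by adding the states of Maximizer where some action has a
successor in $A_j$, and the states of Minimizer where every action has one. By
induction, $\mu^je_i\in L_j(s)$ for all $s\in A_j$. Moreover $A_{N+1}=A_N$, so
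from a state outside $A_N$ Minimizer can keep the play outside $A_N$, and hence
outside $T_i$, forever. As $k\ge N$, every pair $s,i$ thus falls into one of two
cases: either $\mu^Ne_i\in L_k(s)$, or coordinate $i$ vanishes on $\Ach(s)$, and
so also on $L_k(s)$.

Now fix $s$, and let $I$ be the set of coordinates of the first kind. Apply
Lemma~\ref{lem:gap} with $\eta=\kappa\mu^N/(2n)$, for which its threshold is
$\theta(\kappa)$. A weight $w$ supported on $I$ has
$\ell(s,w)\ge\mu^N\max_iw_i\ge\mu^N/n$, so
\[
u(s,w)\le\ell(s,w)+\kappa\mu^N/n\le(1+\kappa)\,\ell(s,w).
\]
Both support functions are positively homogeneous and ignore the coordinates
outside $I$. Hence $u(s,w)\le(1+\kappa)\ell(s,w)$ for all $w\ge0$, and
\eqref{eq:sep} gives $\Ach(s)\subseteq(1+\kappa)L_k(s)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Value iteration from below suffices to approximate the Pareto frontier of a
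generalized-reachability stochastic game from both sides. By
Theorem~\ref{thm:main}, the number of iterations is polynomial in
$1/\varepsilon$ for each fixed game. The bound is doubly exponential in the
number $N$ of states of the unfolded game, so we make no claim of practical
efficiency. We do not know whether this dependence is necessary. The argument
does not address the decidability of exact achievability.

\begin{thebibliography}{99}

\bibitem{ACKWW}
P.~Ashok, K.~Chatterjee, J.~K\v{r}et\'insk\'y, M.~Weininger and T.~Winkler.
Approximating values of generalized-reachability stochastic games.
In \emph{LICS}, pages 102--115, 2020. arXiv:1908.05106.

\bibitem{AM}
R.~J. Aumann and M.~Maschler, with R.~E. Stearns.
\emph{Repeated Games with Incomplete Information}. MIT Press, 1995.

\bibitem{BF}
R.~Brenguier and V.~Forejt.
Decidability results for multi-objective stochastic games.
In \emph{ATVA}, 2016.

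\bibitem{CFKSW}
T.~Chen, V.~Forejt, M.~Kwiatkowska, A.~Simaitis and C.~Wiltsche.
On stochastic games with multiple objectives. In \emph{MFCS}, 2013.

\bibitem{FKP}
V.~Forejt, M.~Kwiatkowska and D.~Parker.
Pareto curves for probabilistic model checking. In \emph{ATVA}, 2012.

\bibitem{GLM}
M.~Graf, A.~Lin and R.~Majumdar.
Solving qualitative multi-objective stochastic games. arXiv:2602.12927, 2026.

\bibitem{HM}
S.~Haddad and B.~Monmege.
Interval iteration algorithm for MDPs and IMDPs.
\emph{Theoretical Computer Science} 735, 2018.

\bibitem{HIM}
K.~A. Hansen, R.~Ibsen-Jensen and P.~B. Miltersen.
The complexity of solving reachability games using value and strategy iteration.
arXiv:1007.1812, 2010.

\bibitem{KKKW}
E.~Kelmendi, J.~Kr\"amer, J.~K\v{r}et\'insk\'y and M.~Weininger.
Value iteration for simple stochastic games: Stopping criterion and learning
algorithm. In \emph{CAV}, 2018. arXiv:1804.04901.

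\bibitem{Roc}
R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{RS}
D.~Rosenberg and S.~Sorin.
An operator approach to zero-sum repeated games.
\emph{Israel Journal of Mathematics} 121, 2001.

\bibitem{RV}
D.~Rosenberg and N.~Vieille.
The maxmin of recursive games with incomplete information on one side.
\emph{Mathematics of Operations Research} 25(1), 2000.

\bibitem{SV}
S.~Sorin and G.~Vigeral.
Existence of the limit value of two person zero-sum discounted repeated games
via comparison theorems.
\emph{Journal of Optimization Theory and Applications} 157, 2013.

\bibitem{WW}
T.~Winkler and M.~Weininger.
Stochastic games with disjunctions of multiple objectives.
In \emph{GandALF}, 2021. arXiv:2108.04604.

\end{thebibliography}
\end{document}
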